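\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\ii{\mathrm i}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Pick{\mathcal P}
\newcommand\Schur{\mathcal S}
\newcommand\LL{\mathcal L}
\newcommand\KK{\mathcal K}
\newcommand\RR{\mathcal R}
\newcommand\ph{\varphi}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\diag}{diag}

\title{Boundary Nevanlinna--Pick interpolation with arbitrary expansions}
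\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when a matrix-valued Pick function can have prescribed finite expansions, with arbitrary complex coefficients, at finitely many real points. Whenever a solution exists there is a rational one. For scalar functions we also give a criterion, and parametrize all solutions, for expansions of finite or infinite order at infinitely many isolated points. Two examples show where criteria of this kind cease to hold.
\end{abstract}

\section{Introduction}\label{intro}
This paper concerns analytic functions with non-negative imaginary part in the upper half plane which have prescribed asymptotic expansions at points of the real axis. The basic case, which goes back to R. Nevanlinna \cite{Nev}, is that of a real value and a first derivative at each of finitely many nodes. D. Sarason \cite{S} proved that this problem is solvable exactly when its Pick matrix is positive definite or minimally positive. J. Agler and N. J. Young \cite{AY} proved his theorem by Julia--Nevanlinna reduction and parametrized the solutions.

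For scalar functions the theory has since gone further. Finite expansions with complex coefficients at one node were treated by V. Bolotnikov \cite{B} and by Agler, Z. A. Lykova and Young \cite{ALY1,ALY2}; see Bolotnikov and N. Zobin \cite{BZ} for the infinite one-node problem. Bolotnikov, M. Elin and D. Shoikhet \cite{BES} obtained existence and uniqueness criteria for finitely many nodes. In \cite[Section 1]{B} Bolotnikov also asked for a criterion covering countably many nodes and infinite expansions, and for a description of all solutions. When the expansions are infinite and real, these questions belong to the theory of rational moment problems \cite{BGHN}.

For matrix functions there are the books of J. A. Ball, I. Gohberg and L. Rodman \cite{BGR} and of Bolotnikov and H. Dym \cite{BD}, and the solvability criteria of D. R. Georgijevi\'c \cite{G1,G2} and of Y.-J. Hu et al.\ \cite{Hu}. As far as we know, the existing matrix criteria require the data either to be Hermitian in the directions concerned or to lie strictly inside the class. A general matrix expansion is of neither type. Its imaginary part can vanish to different orders in different directions, these directions can turn as one moves along the axis, and the data can determine some parts of the solution while leaving others free.

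We prove two theorems. The first settles the matrix problem for arbitrary finite data. The second answers both of Bolotnikov's questions when the nodes are isolated; for finitely many nodes its existence statement overlaps with \cite{BES,BZ}. One would like a single criterion of the same kind for all countable sets of nodes, all orders and all matrix sizes. We show that the natural candidate is false, both at a non-isolated node and for matrix expansions of infinite order. We do not have a criterion in those two cases.

The problem and the theorems are stated in Section \ref{2theorems}. Section \ref{form} derives the necessary conditions. Section \ref{herm} deals with Hermitian data, and Section \ref{criter} reduces general finite data to that case. Sections \ref{sections} and \ref{param} treat infinite scalar problems. The counterexamples are in Section \ref{examples}, and Section \ref{schur} transfers the results to the disc.

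\section{The interpolation problem and two theorems}\label{2theorems}
Let $\Pi$ be the open upper half plane. The {\em Pick class} $\Pick_d$ consists of the analytic $d\times d$ matrix functions $F$ on $\Pi$ with $\im F=(F-F^*)/2\ii\geq0$.

\medskip
\noindent{\bf Problem $\partial\Pick_d$:} {\em Given a non-empty finite or countable set $X\subset\R$ and, for each $x\in X$, an order $N_x\in\{0,1,\dots,\infty\}$ and a polynomial or formal series
\[
A_x(z)=\sum_{k=0}^{N_x}a_{x,k}(z-x)^k
\]
with complex $d\times d$ coefficients, find $F\in\Pick_d$ such that, for all $x\in X$ and all integers $0\le n\leq N_x$,
\[
F(z)=\sum_{k=0}^{n}a_{x,k}(z-x)^k+o(|z-x|^n)\qquad\mbox{as }z\to x\mbox{ nontangentially.}
\]}
The problem is {\em finite} if $X$ and all the $N_x$ are finite, and {\em determinate} if it has exactly one solution.

We write $B^\#(z)=B(\bar z)^*$. On a Laurent series about a real point this operation takes the adjoint of each coefficient. For such a series, $\ord_x$ is the least exponent that occurs and $\pp_x$ is the principal part. Put
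\[
G_x=\frac{A_x-A_x^\#}{2\ii},\qquad n_x=\left\lfloor\frac{N_x+1}{2}\right\rfloor .
\]
The inequality $N_x+1-2n_x\geq0$, for finite $N_x$, will be in constant use.

Let $\RR$ be the space of rational $\C^d$-valued functions that vanish at $\infty$ and have no poles outside $X$. Call $\ph\in\RR$ {\em admissible} if
\[
\ord_x\ph\geq-n_x\quad\mbox{and}\quad\ord_x(\ph^\#G_x\ph)\geq0\qquad\mbox{for all }x\in X,
\]
and let $\LL$ be the set of admissible functions. For $\ph,\psi\in\LL$ define
\[
P(\ph,\psi)=\sum_{x\in X}\res_x(\psi^\#A_x\ph),\qquad P(\ph)=P(\ph,\ph),\qquad A[\ph]=\sum_{x\in X}\pp_x(A_x\ph).
\]
These sums are finite. We call $P$ the {\em Pick form}. For Sarason's data its matrix in the basis $(z-x)^{-1}$, $x\in X$, is the usual Pick matrix. An admissible $\ph$ is {\em null} if $P(\ph)=0$, and $\KK$ denotes the set of null functions. Consider three conditions, the last for finite problems only.
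\begin{itemize}
\item[(L)] For each $x\in X$ and each integer $0\le n\leq N_x$ there is a constant $C$ such that $\sum_{k=0}^n(\im a_{x,k})(t-x)^k\geq-C|t-x|^{n+1}I$ for real $t$ near $x$.
\item[(P)] $P(\ph)\geq0$ for all $\ph\in\LL$.
\item[(C)] For each $\ph\in\KK$ and $x\in X$, both $A[\ph]-A_x\ph$ and $A[\ph]-A_x^\#\ph$ have order at least $N_x+1+\ord_x\ph$ at $x$.
\end{itemize}
If $N_x$ is finite it is enough to test (L) with $n=N_x$. When $d=1$, (L) says that the first non-real coefficient of $A_x$, if there is one, has even index and positive imaginary part. We shall see that under (L) the set $\LL$ is a vector space on which $P$ is a Hermitian form. Every null function $\ph$ forces the identity $F\ph=A[\ph]$ on a solution $F$, and (C) asks that these identities be consistent with the data.

\begin{theorem}\label{main}
A finite problem $\partial\Pick_d$ is solvable if and only if it satisfies {\rm(L)}, {\rm(P)} and {\rm(C)}.

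In that case it has a rational solution $F$ that is analytic at the nodes. If all the $a_{x,k}$ are Hermitian one can take $F=F^\#$, and if in addition all the $N_x$ are odd one can take $F$ of McMillan degree at most the rank of $P$.

A solvable finite problem is determinate if and only if $\KK$ contains $d$ functions that are linearly independent over the field $\C(z)$.
\end{theorem}

\begin{note}
Sarason's dichotomy does not hold for matrices. The data $A_0(z)=\diag\{0,z\}$, $N_0=1$, are solvable, yet their Pick matrix $\diag\{0,1\}$ is neither positive definite nor minimally positive. The clause about $A_x^\#$ in (C) is also needed. For
$A_0(z)=\left[\begin{smallmatrix}\ii&0\\ z&0\end{smallmatrix}\right]$, $N_0=1$, the space $\LL=\KK$ is spanned by $\ph=(0,1/z)^T$. Here (L) and (P) hold and $A[\ph]=A_0\ph=0$, but $A_0^\#\ph=(1,0)^T$, so there is no solution.
\end{note}

For infinite scalar problems, positive definiteness has to be made quantitative, as in the Hamburger moment problem. For $z\in\Pi$ let
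\[
\rho(z)=\inf\{P(\ph):\ph\in\LL,\ \ph(z)=1\},
\]
with $\inf\emptyset=\infty$. If $N_x$ is finite let $\ph_x$ be the coefficient of $(z-x)^{-n_x}$ in $\ph$. Following \cite{S}, we call a non-negative form $P$ {\em minimally positive} if there are no node $x$ of finite order and no $\ep>0$ such that $P(\ph)\geq\ep|\ph_x|^2$ on $\LL$.

\begin{theorem}\label{infinite}
Let $d=1$, and suppose that each node either is an isolated point of $X$ or carries an infinite series with real coefficients. Conditions {\rm(L)} and {\rm(P)} are necessary for solvability. Assume that they hold.
\begin{enumerate}
\item[\rm(1)] If $\rho(\ii)>0$ there are infinitely many solutions. They are parametrized in Theorem {\rm\ref{parametrize}}.
\item[\rm(2)] If $\rho(\ii)=0$ then $\rho=0$ throughout $\Pi$, and there is an $f_*\in\Pick_1$ such that
\[
f_*(z)=\lim_{k\to\infty}A[\ph_k](z)\quad\mbox{whenever }\ph_k\in\LL,\ \ph_k(z)=1,\ P(\ph_k)\to0.
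\]
The problem is solvable if and only if $f_*$ solves it, and it is then determinate.
\item[\rm(3)] If all coefficients are real and each $N_x$ is odd or infinite, the problem is solvable if and only if $\rho(\ii)>0$ or $P$ is minimally positive.
\end{enumerate}
\end{theorem}
For finite problems with $N_x=1$, statement (3) is Sarason's criterion.

\section{The Pick form of a function in the Pick class}\label{form}
Each $F\in\Pick_d$ has a Nevanlinna representation
\beq\label{rep}
F(z)=a+bz+\int\left(\frac1{t-z}-\frac t{1+t^2}\right)d\mu(t),
\eeq
where $a=a^*$, $b\geq0$, and $\mu$ is a positive matrix measure that integrates $(1+t^2)^{-1}$. In this section (\ref{rep}) also defines $F$ in the lower half plane, so that $F=F^\#$. For a finite measure $\nu$ put $\hat\nu(z)=\int(t-z)^{-1}d\nu(t)$. By dominated convergence, $(x-z)F(z)\to\mu(\{x\})$ and $(x-z)\hat\nu(z)\to\nu(\{x\})$ as $z\to x$ nontangentially.

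The first lemma is a form of the Hamburger--Nevanlinna theorem \cite[Chapter 3]{Akh}.

\begin{lemma}\label{hamb}
Let $\nu$ be a finite positive scalar measure with $\hat\nu(\ii y)=\sum_{k=0}^Nc_k(\ii y)^k+o(y^N)$ as $y\downarrow0$. The first non-real $c_k$, if any, has even index and positive imaginary part. If $2m-1\leq N$ and $c_0,\dots,c_{2m-2}$ are real, then $\int t^{-2m}d\nu<\infty$.
\end{lemma}
\begin{proof}
Clearly $\im c_0\geq0$. If $c_0$ is real and $N\geq1$, then $\int(t^2+y^2)^{-1}d\nu=\im\hat\nu(\ii y)/y$ is bounded as $y\downarrow0$. Hence $\nu_1=t^{-2}\nu$ is finite and has no mass at $0$. We have
\[
\hat\nu(z)=\int t^{-1}d\nu+z\int t^{-2}d\nu+z^2\hat\nu_1(z),
\]
and the last term is $o(y)$ at $z=\ii y$. So $c_1$ is real, and if $N\ge2$ then $\nu_1$ satisfies the hypothesis with coefficients $c_2,\dots,c_N$. The lemma follows by induction.
\end{proof}

Suppose $N_x$ is finite. Rellich's theorem \cite[Theorem II.6.1]{Kato} states that a Hermitian matrix depending analytically on a real parameter has, locally, analytic eigenvalues and analytic orthonormal eigenvectors. Thus, near $x$,
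\[
G_x=\sum_{k=1}^d\la_ku_ku_k^\#,\qquad u_k^\#u_l=\delta_{kl}.
\]
Condition (L) holds at $x$ if and only if each $\la_k$ either is $O((z-x)^{N_x+1})$ or has a leading term of even degree with positive coefficient. An eigenvalue of the second kind has a real analytic square root. On discarding those of the first kind we obtain $U_x$, analytic at $x$, such that
\beq\label{factor}
G_x=U_x^\#U_x+O((z-x)^{N_x+1}).
\eeq
If $\ord_x\ph\geq-n_x$, it follows that $\ph^\#G_x\ph$ is analytic at $x$ exactly when $U_x\ph$ is. So (L) implies that $\LL$ is a vector space and that $\psi^\#G_x\ph$ has no pole at $x$ for $\ph,\psi\in\LL$. In particular $P$ is Hermitian. The same holds for infinite problems, by truncation.

For $\ph\in\RR$ let $\ph_\infty=\lim_{z\to\infty}z\ph(z)$.

\begin{proposition}\label{identities}
If $F$, given by {\rm(\ref{rep})}, solves Problem $\partial\Pick_d$, then {\rm(L)} holds and $\LL\subset L^2(\mu)$. Moreover, for $\ph,\psi\in\LL$ and $z\notin\R$,
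\begin{align}
P(\ph,\psi)&=\psi_\infty^*b\ph_\infty+\int\psi^*\,d\mu\,\ph,\label{ida}\\
F(z)\ph(z)-A[\ph](z)&=b\ph_\infty+\int\frac{d\mu(t)\,\ph(t)}{t-z},\label{idb}\\
(\psi^\#F\ph)(z)-\sum_x\pp_x(\psi^\#A_x\ph)(z)&=\int\frac{\psi(t)^*d\mu(t)\,\ph(t)}{t-z}.\label{idc}
\end{align}
\end{proposition}
\begin{proof}
Each assertion involves only finitely many of the data, so we may assume the problem finite. Since $F$ has a finite limit at each node, $\mu$ has no mass there.

Let $p$ be a $\C^d$-valued function analytic at the node $x$. Let $\nu$ be the restriction of $p^*\mu p$ to a small interval about $x$. Divided differences of analytic functions are analytic, so $p^\#Fp-\hat\nu$ extends analytically to $x$, and it is real on the axis near $x$. Hence $\hat\nu(x+\ii y)$ has an expansion of order $N_x$, and the imaginary parts of its coefficients are the coefficients of $p^\#G_xp$. We apply Lemma \ref{hamb}. The choices $p=u_k$ give (L). The choice $p=(z-x)^{n_x}\ph$ shows that $\ph\in\LL$ is square integrable near $x$. Thus $\LL\subset L^2(\mu)$.

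For any $\ph,\psi\in\RR\cap L^2(\mu)$, denote the right hand sides of (\ref{ida}) and (\ref{idb}) by $\langle\ph,\psi\rangle$ and $J_\ph(z)$. For $z\notin\R$ the function
\[
(D_z\ph)(t)=\frac{\ph(t)-\ph(z)}{t-z}
\]
lies in $\RR\cap L^2(\mu)$, and $(D_z\ph)_\infty=-\ph(z)$. By partial fractions, $z\mapsto D_z\ph$ is a rational function with values in a finite-dimensional space. Its poles are among those of $\ph$, and $-zD_z\ph\to\ph$ as $z\to\infty$.

Now let $\ph,\psi\in\LL$. Substituting $\ph(t)=\ph(z)+(t-z)(D_z\ph)(t)$ in the integral for $J_\ph(z)-J_\ph(\ii)$ gives
\[
F(z)\ph(z)-J_\ph(z)=F(\ii)\ph(z)-J_\ph(\ii)-(z-\ii)J_{D_z\ph}(\ii).
\]
The right hand side is a function $r\in\RR$. At $z=x+\ii y$, both $J_\ph$ and $(F-A_x)\ph$ are $o(1/y)$. So $r-A_x\ph$ has no pole at $x$, and $r=A[\ph]$. This proves (\ref{idb}).

By (\ref{idb}),
\[
s(z):=(\psi^\#F\ph)(z)-\int\frac{\psi^*d\mu\,\ph}{t-z}=(\psi^\#A[\ph])(z)-\langle\ph,D_{\bar z}\psi\rangle .
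\]
Thus $s$ is rational, its poles lie in $X$, and $zs(z)\to\langle\ph,\psi\rangle$ at $\infty$. At $z=x+\ii y$, both the integral and $\psi^\#(F-A_x)\ph$ are $o(1/y)$. So $s$ has the same principal part at $x$ as $\psi^\#A_x\ph$. This proves (\ref{idc}), and summing the residues of $s$ gives (\ref{ida}).
\end{proof}

\begin{note}\label{necessity}
{\em Conditions {\rm(L)}, {\rm(P)} and {\rm(C)} are necessary.} The first two are immediate from the proposition. If $P(\ph)=0$ then $b\ph_\infty=0$ and $d\mu\,\ph=0$, so $F\ph=A[\ph]$ on $\C\setminus\R$. The expansion of $F$ at $x$ is $A_x$ from above and $A_x^\#$ from below, and (C) follows.
\end{note}

We record two consequences for a scalar solution $f$ and $z\in\Pi$. By (\ref{ida}), (\ref{idb}) and the Cauchy--Schwarz inequality,
\beq\label{weyl}
|f(z)\ph(z)-A[\ph](z)|^2\leq P(\ph)\frac{\im f(z)}{\im z}.
\eeq
If $m\geq1$ and $(z-x)^{-m}$ is admissible, (\ref{idc}) shows that
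\beq\label{remainder}
R(z)=\frac{f(z)-\sum_{k<2m}a_{x,k}(z-x)^k}{(z-x)^{2m}}\quad\mbox{satisfies}\quad R\in\Pick_1,\quad|R(z)|\leq\frac{a_{x,2m-1}}{\im z}.
\eeq
Both statements are preserved by locally uniform limits.

\begin{note}\label{recover}
{\em Finite Hermitian data of given odd orders are determined by their Pick form and one value $a_{x_0,0}$.} By linearity we may suppose that these both vanish. Pairing $(z-x)^{-j}e$ with $(z-x)^{-k}e'$, where $e,e'\in\C^d$ and $1\le j,k\le n_x$, gives $a_{x,j+k-1}=0$. Pairing $(z-x)^{-1}e$ with $(z-x_0)^{-1}e'$ then gives $a_{x,0}=0$.
\end{note}

\section{Hermitian data of odd order}\label{herm}
Under (L) and (P), the set $\KK$ is a subspace orthogonal to all of $\LL$. Condition (C) allows us to divide within it.

\begin{lemma}\label{divide}
Let a finite problem satisfy {\rm(L)}, {\rm(P)} and {\rm(C)}. If $\ph\in\KK$, $x\in X$ and $\ord_x\ph>-n_x$, then $\ph/(z-x)\in\KK$ and $A[\ph/(z-x)]=A[\ph]/(z-x)$.
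\end{lemma}
\begin{proof}
Put $\psi=\ph/(z-x)$ and $v=A[\ph]/(z-x)$. Both lie in $\RR$. At each node $y$ we have $\ord_y\psi\geq-n_y$, and by (C) the functions $v-A_y\psi$ and $G_y\psi$ have order at least $N_y+1-n_y\geq n_y$. Hence $\psi$ is admissible, $v=A[\psi]$, and $P(\psi)=\sum_y\res_y(\psi^\#v)$. This is the sum of all residues of a rational function that is $O(z^{-2})$ at $\infty$, so it is zero.
\end{proof}

The next proof uses the classical method of extending a symmetric operator.

\begin{proposition}\label{hermitian}
A finite problem with Hermitian coefficients and odd orders that satisfies {\rm(P)} and {\rm(C)} has a rational solution $F=F^\#$, analytic at the nodes, of McMillan degree at most the rank of $P$.
\end{proposition}
\begin{proof}
Here $\LL=\{\ph\in\RR:\ord_x\ph\geq-n_x\mbox{ for all }x\}$. Let $H=\LL/\KK$, with inner product $P$, and write $[\ph]$ for the class of $\ph$. Fix $x_0\in X$. Put $u=1/(z-x_0)$ and $\la_x=1/(x-x_0)$ for the other nodes $x$. On the subspace
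\[
H_0=\{[\ph]:\ph\in\LL,\ \ord_{x_0}\ph>-n_{x_0}\}
\]
define $M_0[\ph]=[u\ph]$, using representatives as displayed. This operator is well defined by Lemma \ref{divide}, and it is symmetric because $u=u^\#$.

No $\la_x$ is an eigenvalue of $M_0$. For suppose $(u-\la_x)\ph\in\KK$. Since $u-\la_x=-\la_x(z-x)u$, Lemma \ref{divide} at $x$ gives $u\ph\in\KK$. As $\la_x\neq0$, we get $\ph\in\KK$.

Let $M_1$ be a Hermitian extension of $M_0$ to $H$, and let $S$ be the orthogonal projection onto $H_0^\perp$. The polynomial $\sigma\mapsto\det(M_1+\sigma S-\la_x)$ does not vanish at $\sigma=\ii$. Indeed, on taking imaginary parts one sees that a vector in the kernel lies in $H_0$, and so would be an eigenvector of $M_0$. We may therefore choose a real $\sigma$ such that no $\la_x$ is an eigenvalue of $M=M_1+\sigma S$. Define $\Gamma:\C^d\to H$ by $\Gamma e=[ue]$, and set
\[
F(z)=a_{x_0,0}+\Gamma^*(u-M)^{-1}\Gamma .
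\]
Then $F=F^\#\in\Pick_d$, $F$ has degree at most $\dim H$, $F$ is analytic at the nodes, and $F(x_0)=a_{x_0,0}$.

The space $\LL$ is spanned by the functions $u\gamma(u)e$, where $e\in\C^d$ and $\gamma(u)$ is either $u^k$ with $0\leq k<n_{x_0}$ or $(u-\la_x)^{-k}$ with $1\leq k\leq n_x$. Induction on $k$ gives $[u\gamma(u)e]=\gamma(M)\Gamma e$. Let $E_\la$ be the spectral projections of $M$. In the representation (\ref{rep}) of $F$ we have $b=\Gamma^*E_0\Gamma$, and $\mu$ has mass $\la^{-2}\Gamma^*E_\la\Gamma$ at $x_0+1/\la$ for each $\la\neq0$. Apply (\ref{ida}) to the Taylor data of $F$. Their Pick form, evaluated at $u\gamma(u)e$ and $u\gamma'(u)e'$, is
\[
\sum_\la\gamma(\la)\gamma'(\la)\,e'^*\Gamma^*E_\la\Gamma e=P\big(\gamma(M)\Gamma e,\gamma'(M)\Gamma e'\big).
\]
So these Taylor data have Pick form $P$. By Note \ref{recover} they are the given data.
\end{proof}

\section{The solvability criterion}\label{criter}
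We reduce general data to Hermitian data by subtracting a rational Pick function that carries the prescribed imaginary parts. If its measure is concentrated close to the nodes, the subtraction changes the Pick form only slightly on admissible functions, and makes it large in the new directions that appear.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Necessity is Note \ref{necessity}. Assume (L), (P) and (C). Near a node $x$, the sign $\equiv$ will mean equality modulo $(z-x)^{N_x+1}$.

\smallskip
{\em Step 1: the forced part of a solution.} Let $\mathcal G$ be the span over $\C(z)$ of the pairs $(\ph,A[\ph])$, $\ph\in\KK$. Fix a node $x$. Choose $\ph_1,\dots,\ph_s\in\KK$ whose coefficients of $(z-x)^{-n_x}$ form a basis for the space of all such coefficients of null functions. By Lemma \ref{divide}, each pair $(\ph,A[\ph])$ is a constant linear combination of the pairs $(\ph_k,A[\ph_k])$, plus $z-x$ times another such pair. By Nakayama's lemma, over the local ring of rational functions analytic at $x$, these $s$ pairs generate all the others. Hence the matrices
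\[
\Phi=(z-x)^{n_x}[\ph_1\ \cdots\ \ph_s],\qquad\Psi=(z-x)^{n_x}\big[A[\ph_1]\ \cdots\ A[\ph_s]\big]
\]
give a basis of $\mathcal G$, and $\Phi$ is analytic and injective at $x$. In particular $s$ is the dimension of the span of $\KK$ over $\C(z)$. By (C), $\Psi\equiv A_x\Phi\equiv A_x^\#\Phi$.

For $\ph,\psi\in\KK$ and any node $y$,
\[
\ph^\#A[\psi]-A[\ph]^\#\psi=\ph^\#(A[\psi]-A_y\psi)-(A[\ph]-A_y^\#\ph)^\#\psi,
\]
which has no pole at $y$, by (C). The left hand side vanishes at $\infty$, so it is zero. Thus $\Phi^\#\Psi=\Psi^\#\Phi$. Define
\[
E=\Phi(\Phi^\#\Phi)^{-1}\Phi^\#,\quad Q=I-E,\quad Z=\Psi(\Phi^\#\Phi)^{-1}\Phi^\#,\quad V=Z+Z^\#-EZ,
\]
with $E=Z=0$ if $s=0$. These rational functions do not depend on the basis of $\mathcal G$. So they do not depend on $x$, and they are analytic at every node. On $\R$, $Q$ is an orthogonal projection of rank $d-s$; it therefore has no poles on $\R\cup\{\infty\}$. We have $V=V^\#$ and $V\Phi=\Psi$, so
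\beq\label{forced}
Q\ph=0,\qquad V\ph=A[\ph]\qquad(\ph\in\KK).
\eeq
Since $Z\equiv A_xE$ and $Z^\#\equiv EA_x$, at every node
\beq\label{split}
A_x\equiv V+QA_xQ,\qquad G_x\equiv QG_xQ .
\eeq

\smallskip
{\em Step 2: removal of the imaginary parts.} Choose a matrix polynomial $U$ with $U\equiv U_x$ at each node, where $U_x$ is as in (\ref{factor}), and put $W=QU^\#UQ$. Then $W\geq0$ on $\R$, $W\equiv G_x$ at each node, and $W\KK=0$. Take an integer $L$ greater than $\deg U$ and all the $N_x$. For $\tau\geq1$ let
\[
\chi_\tau(z)=\Big(1+\tau\prod_{x\in X}(z-x)^{2L}\Big)^{-1}.
\]
The function $W\chi_\tau$ has no real poles and vanishes at $\infty$. Let $F_\tau$ be $2\ii$ times the sum of its principal parts in the lower half plane. Then
\[
F_\tau-F_\tau^\#=2\ii W\chi_\tau ,
\]
and $F_\tau$ is a bounded rational function in $\Pick_d$, with measure $W\chi_\tau\,dt/\pi$. If $\ph\in\KK$ then $F_\tau\ph=F_\tau^\#\ph$. This function has no non-real poles, and so $F_\tau\ph\in\RR$.

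Let $\ep_x=1$ if $N_x$ is even and $\ep_x=0$ if $N_x$ is odd. Define
\[
B_x^\tau=V+\tfrac12Q(A_x+A_x^\#)Q+\ii W-F_\tau+\tau\ep_x(z-x)^{N_x+1}Q .
\]
By (\ref{split}),
\beq\label{sum}
B_x^\tau+F_\tau\equiv A_x .
\eeq
Also $B_x^\tau-(B_x^\tau)^\#=2\ii W(1-\chi_\tau)$ vanishes to order at least $2L$ at $x$. So the Taylor polynomials of the $B_x^\tau$ of degrees $N_x+\ep_x$ are Hermitian data of odd order. Their admissible space is
\[
\LL'=\{\ph\in\RR:\ord_x\ph\geq-n_x-\ep_x\mbox{ for all }x\}.
\]
Let $P_\tau$ be their Pick form. We shall show that they satisfy (P) and (C) for some $\tau$. Proposition \ref{hermitian} then gives them a rational solution $F'$, and by (\ref{sum}) the function $F'+F_\tau$ solves the original problem.

Let $\KK'\subset\LL'$ be the sum of $\KK$ and the spaces $(z-x)^{-1}\KK$ for which $\ep_x=1$. If $\ph\in\KK'$ then $Q\ph=W\ph=0$. So at every node
\[
B_x^\tau\ph=(V-F_\tau)\ph,
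\]
and by (\ref{forced}) the right hand side is a single function in $\RR$. By the residue theorem, $\ph$ is $P_\tau$-orthogonal to $\LL'$. The same identity shows that $\ph$ satisfies (C) for the new data. It remains to find a $\tau$ for which $P_\tau$ is positive definite on $\LL'/\KK'$.

\smallskip
{\em Step 3: positivity.} For $\ph\in\LL'$ let $c_x$ be its coefficient of $(z-x)^{-n_x-1}$. The function $F_1-F_\tau$ lies in $\Pick_d$, and its Taylor coefficients at the nodes are Hermitian up to order $2L-1$. Applying (\ref{ida}) to it, we find
\[
P_\tau(\ph)=P_1(\ph)+\frac1\pi\int\ph^*W\ph\,(\chi_1-\chi_\tau)\,dt+(\tau-1)\sum_x\ep_x|Q(x)c_x|^2 .
\]
Thus $P_\tau(\ph)$ is non-decreasing in $\tau$. We claim that its limit lies in $(0,\infty]$ whenever $\ph\notin\KK'$.

Suppose the limit is finite. Since $\chi_\tau\downarrow0$ off $X$, the function $\ph^*W\ph$ is integrable near the nodes. Also $Q(x)c_x=0$ whenever $\ep_x=1$. The kernel of $Q(x)$ is the range of $\Phi(x)$, so we can cancel each such $c_x$ by subtracting an element of $(z-x)^{-1}\KK$. This leaves $c_y$ unchanged at the other nodes. We obtain $\psi\in\ph+\KK'$ with $\ord_x\psi\geq-n_x$ for all $x$. The rational function $\psi^\#W\psi=\ph^\#W\ph$ is integrable near the nodes and so has no poles there. As $W\equiv G_x$, we have $\psi\in\LL$.

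Now $\im F_\tau\equiv G_x$, so $\psi$ is also admissible for the Taylor data of $F_\tau$ of orders $N_x$. By (\ref{sum}) and (\ref{ida}),
\[
P_\tau(\ph)=P_\tau(\psi)=P(\psi)-\frac1\pi\int\psi^*W\psi\,\chi_\tau\,dt\ \longrightarrow\ P(\psi).
\]
If $\ph\notin\KK'$ then $\psi\notin\KK$, so $P(\psi)>0$. This proves the claim.

The open sets $\{P_\tau>0\}$ therefore increase with $\tau$ and cover the unit sphere of $\LL'/\KK'$, in any norm. By compactness one of them contains the sphere, and the problem has a rational solution. For Hermitian data we may take $U=0$, so that $F_\tau=0$ and the solution satisfies $F=F^\#$. The degree bound is in Proposition \ref{hermitian}.

\smallskip
{\em Step 4: determinacy.} If $s=d$, the identities $F\ph=A[\ph]$ force $F=V$. Suppose $s<d$. Choose $y\in\R\setminus X$ at which $V$ is analytic. For $\sigma\in\R$, adjoin the node $y$ with $N_y=0$ and $A_y=V(y)+\sigma Q(y)$. This does not change $\LL$, $P$ or $A[\cdot]$, and (L) holds at $y$. For $\ph\in\KK$, by (\ref{forced}),
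\[
A[\ph]-A_y\ph=\big(V-V(y)+\sigma(Q-Q(y))\big)\ph ,
\]
so (C) holds at $y$. The enlarged problem is therefore solvable for every $\sigma$. Since $Q(y)\neq0$, different values of $\sigma$ give different solutions of the original problem. \hfill$\Box$

\section{Finite sections of a scalar problem}\label{sections}
Let $\Schur$ be the set of analytic functions on $\Pi$ bounded by $1$. We first prove an interpolation lemma of Borel--Ritt type, which will supply the free parameter.

\begin{lemma}\label{borel}
Let $Y=\{y_1,y_2,\dots\}\subset\R$ be finite or countable. At each $y\in Y$ let there be given either {\rm(i)} a formal power series $g_y$ in $z-y$ with $|g_y(y)|<1$, or {\rm(ii)} a number $g_y$ of modulus $1$. Then infinitely many $g\in\Schur$ have nontangential expansion $g_y$ at every point of type {\rm(i)} and nontangential limit $g_y$ at every point of type {\rm(ii)}.
\end{lemma}
\begin{proof}
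It suffices to find one $g$, since we may adjoin another point with arbitrary data. List the pairs $(k,l)$, with $y_k\in Y$ and $l\geq0$, in order of non-decreasing $k+l$. We construct a series $\sum h_s$ whose partial sums are analytic on $\Pi\cup\R$ and have supremum norm less than $1$.

Let the $s$th pair be $(k,l)$, so that $k+l\leq s$, and put $y=y_k$. Choose a rational function $r$, bounded on $\Pi$, with $r(y)=1$ and with a zero of order $s$ at each $y_i$, $i\leq s$, $i\neq k$. For $\delta>0$ put $p_\delta(z)=(1-\ii(z-y)/\delta)^{-1}$. On $\Pi$ we have $|p_\delta|\leq\min(1,\delta/|z-y|)$ and $|\arg p_\delta|<\pi/2$.

If $y$ is of type (i) and $l\geq1$, take $h_s=cr(z-y)^lp_\delta^l$. Here $c$ is chosen to give the new partial sum the correct $l$th Taylor coefficient at $y$. For small $\delta$ the norm stays below $1$ and $|h_s|\leq2^{-s}|z-y|^{l-1}$.

Otherwise take $h_s=crp_\delta^\alpha$ with $\alpha>0$. Here $c$ is chosen to make the value at $y$ equal to $g_y(y)$ for type (i), and to $(1-2^{-l})g_y$ for type (ii). The values of $p_\delta^\alpha$ lie within $\alpha\pi/2$ of $[0,1]$. As $\delta\to0$ they tend to $0$ uniformly outside any neighbourhood of $y$. The segment joining the old and new values at $y$ lies in the open unit disc. So if first $\alpha$ and then $\delta$ is small enough, the norm stays below $1$ and $|h_s|\leq2|c|$.

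In either case we can also take $\delta$ so small that, for $i\leq s$ and $i\neq k$,
\[
|h_s(z)|\leq2^{-s}|z-y_i|^s\quad\mbox{when }|z-y_i|\leq\min(1,s\im z).
\]
No step disturbs a coefficient already fixed at a point of type (i), or the current value at another point already treated.

Let $g\in\Schur$ be a locally uniform limit point of the partial sums. Fix $y\in Y$ and a nontangential region at $y$, contained in $|z-y|\le1$. Suppose $y$ is of type (i) and $n$ is given. For large $s$, the $s$th partial sum has the correct Taylor polynomial of degree $n$, and the later terms contribute at most $|z-y|^{n+1}$ in the region. If $y$ is of type (ii), then $|c|=2^{-l}$ at the step $(k,l)$ for $l\geq1$. So the series converges uniformly in the region, while the values of its partial sums at $y$ tend to $g_y$.
\end{proof}

For the rest of this section and the next, $d=1$ and (L) and (P) hold. If $A_x$ has a non-real coefficient, let $2m_x$ be the index of the first one. Otherwise let $m_x=n_x$. Then
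\[
\LL=\{\ph\in\RR:\ord_x\ph\geq-m_x\mbox{ for all }x\}.
\]
The hypothesis of Theorem \ref{infinite} says that the nodes with $m_x<\infty$ are isolated in $X$.

Suppose $\LL\neq0$, and fix $x_0$ with $m_{x_0}\geq1$. Choose real monic polynomials $q_1,q_2,\dots$, each dividing the next and vanishing at $x_0$, such that the spaces $\LL_j=\{p/q_j:\deg p<\deg q_j\}$ have union $\LL$. The {\em $j$th section} is the finite problem whose nodes are the zeros of $q_j$, with $A_x$ truncated to order $2m-1$ at a zero of multiplicity $m$. Its data are real, and its Pick form is the restriction of $P$ to $\LL_j$.

Formula (\ref{bs}) below is the Bernstein--Szeg\H{o} formula, familiar from orthogonal rational functions \cite{BGHN} and de Branges spaces \cite{dB}. Parts (1) and (2) are a version of Nevanlinna's parametrization. We include a proof in the normalization that we need.

\begin{lemma}\label{section}
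Let $\rho(\ii)>0$. For each $j$ there is a function $\beta_j=e_j/q_j$, where $e_j$ is a polynomial of degree $\deg q_j$ with all its zeros in the open lower half plane and $e_j(-\ii)=0$, such that
\beq\label{bs}
P(\ph)=\frac1\pi\int\left|\frac{\ph}{\beta_j}\right|^2dt\quad(\ph\in\LL_j),\qquad|\beta_1(\ii)|^2\le|\beta_j(\ii)|^2\leq\frac4{\rho(\ii)} .
\eeq
The $j$th section has a bounded rational solution $f_j$ with $f_j-f_j^\#=2\ii/(\beta_j\beta_j^\#)$. Put $\theta_j=\beta_j^\#/\beta_j$ and, for $g\in\Schur$,
\[
T_j[g]=f_j-\frac{2\ii g}{\beta_j^2(1+g\theta_j)} .
\]
\begin{enumerate}
\item[\rm(1)] If $\sup|g|<1$ then $T_j[g]$ solves the $j$th section.
\item[\rm(2)] Every solution of the $j$th section is $T_j[g]$ for some $g\in\Schur$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index from $q,e,\beta,\theta$ and put $n=\deg q$. On $\LL_j$ we have $P(\ph,\psi)=\Lambda(\ph\psi^\#)$, where $\Lambda(h)=\sum_x\res_x(A_xh)$ for $h=r/q^2$, $\deg r\leq2n-2$.

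Suppose $0\ne\ph\in\LL_j$ vanishes to order $k\geq0$ at $\ii$. Multiplication by $((z+\ii)/(z-\ii))^k$ keeps it in $\LL_j$, preserves $P(\ph)$, and makes it non-zero at $\ii$. Since $\rho(\ii)>0$, the form $P$ is positive definite on $\LL_j$.

Let $\kappa=p/q\in\LL_j$ satisfy $P(\ph,\kappa)=\ph(\ii)$ for all $\ph\in\LL_j$. Then $\kappa(\ii)=\max\{|\ph(\ii)|^2:\ph\in\LL_j,\ P(\ph)\leq1\}$. This number is non-decreasing in $j$ and is at most $1/\rho(\ii)$.

If $\deg p<n-1$ then $0=P((z-\ii)\kappa,\kappa)$, whose imaginary part is $-P(\kappa)\ne0$. So $\deg p=n-1$. Suppose $p(w)=0$. Put $\ph=\kappa/(z-w)$ and $s_k=\Lambda(z^k\ph\ph^\#)\in\R$ for $k=0,1,2$. Then
\[
0=P((z-\ii)\ph,\kappa)=s_2-(\ii+\bar w)s_1+\ii\bar ws_0 .
\]
Hence $\im\bar w=(s_0s_2-s_1^2)/(s_0^2+s_1^2)$, which is positive because $\ph$ and $z\ph$ are linearly independent. So the zeros of $p$ lie in the lower half plane.

Set $\beta=\kappa(\ii)^{-1/2}(z+\ii)\kappa$. By Poisson's formula, for $\ph\in\LL_j$,
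\[
\frac1\pi\int\frac{\ph\kappa^\#}{|\beta|^2}\,dt=\frac{\kappa(\ii)}\pi\int\frac\ph\kappa\,\frac{dt}{1+t^2}=\ph(\ii)=\Lambda(\ph\kappa^\#).
\]
The same equality holds for $\ph^\#\kappa$, by conjugation. As $p$ and $p^\#$ are coprime and of degree $n-1$, these functions span the domain of $\Lambda$. This proves (\ref{bs}).

The rational function $1/(\beta\beta^\#)$ is bounded on $\R$. By partial fractions it is the imaginary part on $\R$ of a rational function $f_j$ that is bounded on $\Pi$. The Taylor coefficients of $f_j$ are real up to the orders of the section, and by (\ref{ida}) and (\ref{bs}) their Pick form is $P$. Adjust the real additive constant so that $f_j(x_0)=a_{x_0,0}$. By Note \ref{recover}, $f_j$ solves the section.

(1) The function $\theta$ is a finite Blaschke product with $\theta(\ii)=0$. So $T_j[g]$ is bounded on $\Pi$. Its imaginary part on $\R$ is almost everywhere
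\[
|\beta|^{-2}\re\frac{1-g\theta}{1+g\theta}\geq0 .
\]
Thus $T_j[g]\in\Pick_1$. It differs from $f_j$ by $O(|z-x|^{2m})$ at a zero $x$ of $q$ of multiplicity $m$.

(2) Let $f$ be a solution, with measure $\mu$. Put $\ph=\beta/(z+\ii)\in\LL_j$ and $\nu=|\ph|^2\mu$. Then $\nu(\R)\leq P(\ph)=1$. For $f_j$ the corresponding measure is $dt/\pi(1+t^2)$, whose transform on $\Pi$ is $-1/(z+\ii)$. Subtracting the identities (\ref{idc}) for $f$ and $f_j$, we get
\[
\ii+\beta\beta^\#(f-f_j)=z+(z^2+1)\hat\nu(z)=(1-\nu(\R))z+\int\frac{1+tz}{t-z}\,d\nu(t).
\]
This is a Pick function. Write it as $\ii h$, so that $\re h\geq0$ and $\omega=(1-h)/(1+h)\in\Schur$. The function
\[
g=\frac\omega\theta=\frac{\ii\beta^2(f-f_j)}{1+h}
\]
is analytic on $\Pi$. Since $\theta$ is a finite Blaschke product, $g\in\Schur$. Solving for $f$ gives $f=T_j[g]$.
\end{proof}

\section{Parametrization of all solutions}\label{param}
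We now let $j\to\infty$, under the hypothesis of Theorem \ref{infinite}. The estimate by logarithmic integrals is modelled on M. Riesz's treatment of the Hamburger moment problem \cite[Chapter 2]{Akh}.

\begin{lemma}\label{limit}
Let $\LL\neq0$ and $\rho(\ii)>0$. Then $\rho>0$ throughout $\Pi$. Along a subsequence, $\beta_j,\theta_j,f_j$ converge locally uniformly on $\Pi$ to functions $\beta,\theta,f_0$, where $\beta$ has no zeros and $|\theta|<1$.

At each node with $m_x<\infty$, the functions $\gamma_x=(z-x)^{m_x}\beta$, $\theta$ and $f_0$ extend analytically to $x$, and $\gamma_x(x)\neq0$. Near $x$,
\beq\label{local}
\theta=\frac{\beta^\#}\beta,\qquad f_0-f_0^\#=\frac{2\ii}{\beta\beta^\#},\qquad\ord_x(A_x-f_0)\geq2m_x .
\eeq
\end{lemma}
\begin{proof}
Let $d\omega=dt/\pi(1+t^2)$. By (\ref{bs}) with $\ph=1/(z-x_0)$, the integrals $\int|\beta_j|^{-2}d\omega$ are bounded. On $\Pi$, $\log|\beta_j|$ is the Poisson integral of its boundary values. In particular $\int\log|\beta_j|\,d\omega=\log|\beta_j(\ii)|$, which is bounded above. Together these facts give
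\beq\label{logint}
\sup_j\int\big|\log|\beta_j|\big|\,d\omega<\infty .
\eeq
Hence the $\beta_j$ are locally uniformly bounded on $\Pi$. For $\ph\in\LL_j$ the function $\ph/\beta_j$ lies in $H^2(\Pi)$, so
\[
|\ph(z)|^2\leq\frac{|\beta_j(z)|^2P(\ph)}{4\im z}.
\]
Thus $\rho>0$ on $\Pi$.

We have $|\theta_j|\leq|(z-\ii)/(z+\ii)|$ on $\Pi$, and by (\ref{remainder}) at $x_0$ the $f_j$ are $O(1/\im z)$ on bounded subsets of $\Pi$, uniformly in $j$. Montel's theorem gives the convergence on $\Pi$. By Hurwitz's theorem and (\ref{bs}), $\beta$ has no zeros.

Let $m_x<\infty$, and take a disc about $x$ that contains no other node. The functions $\gamma_{x,j}=(z-x)^{m_x}\beta_j$ are analytic in it. The area integral of the Poisson kernel at $t$ over a bounded subset of $\Pi$ is $O((1+t^2)^{-1})$. Also $|\beta_j(\bar z)|\leq|\beta_j(z)|$ for $z\in\Pi$. So (\ref{logint}) bounds the area integrals of $\log^+|\gamma_{x,j}|$ over the disc. By subharmonicity the $\gamma_{x,j}$ are uniformly bounded near $x$, and by Vitali's theorem they converge there to an extension of $\gamma_x$.

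The integrals of $|\gamma_{x,j}|^{-2}$ over an interval about $x$ are bounded for large $j$. This follows from (\ref{bs}) with $\ph=(z-x)^{-m_x}$ if $m_x\geq1$, and from the first paragraph if $m_x=0$. By Fatou's lemma $|\gamma_x|^{-2}$ is integrable near $x$. Hence $\gamma_x(x)\neq0$.

For large $j$, the $f_j$ are therefore analytic in a fixed disc about $x$. The identity $f_j=f_j^\#+2\ii/(\beta_j\beta_j^\#)$ shows that they are uniformly $O(1/|\im z|)$ there. By subharmonicity again, they are bounded and converge in a smaller disc. The relations (\ref{local}) follow in the limit.
\end{proof}

If $\LL=0$ we put $\beta=\theta=\gamma_x=1$ and $f_0=\ii$. Then (\ref{local}) still holds, and we exclude the parameter $g=-1$ below.

For each node with $m_x<\infty$ define the formal power series
\[
Y_x=\tfrac\ii2\beta^2(A_x-f_0).
\]
If $N_x\geq2m_x$, then (\ref{local}) gives
\[
\re(\theta Y_x)(x)=\tfrac12\left(1-|\gamma_x(x)|^2\im a_{x,2m_x}\right)\leq\tfrac12 .
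\]
So we may define the power series $g_x=Y_x/(1-\theta Y_x)$, and $|g_x(x)|\leq1$. Equality holds only if $a_{x,2m_x}$ is real, and in that case $N_x=2m_x$.

\begin{theorem}\label{parametrize}
In case {\rm(1)} of Theorem {\rm\ref{infinite}}, the formula
\[
f=T[g]:=f_0-\frac{2\ii g}{\beta^2(1+g\theta)}
\]
is a bijection onto the solution set from the set of $g\in\Schur$ that satisfy, at every node with $m_x<\infty$:
\begin{enumerate}
\item[\rm(1)] if $N_x=2m_x-1$, then $(z-x)/(1+g\theta)\to0$ as $z\to x$ nontangentially;
\item[\rm(2)] if $N_x\geq2m_x$, then $g$ has nontangential expansion $g_x$ to order $N_x-2m_x$.
\end{enumerate}
There are infinitely many such $g$.
\end{theorem}
Condition (1) plays the part of the inequations in \cite[Theorem 2.2]{AY}.

\begin{proof}
The map $T$ is injective. Suppose first that $\LL\neq0$. For $g\in\Schur$, the function $T[g]$ is the locally uniform limit of $T_j[(1-1/j)g]$. By Lemma \ref{section}(1), it lies in $\Pick_1$ and satisfies (\ref{remainder}) whenever $1\le m\leq m_x$. So it has the required expansion at every node with $m_x=\infty$.

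Conversely, any solution $f$ solves every section, so $f=T_j[g_j]$ with $g_j\in\Schur$. If $g$ is a limit point of the $g_j$, then $f=T[g]$. If $\LL=0$, then $T[g]=\ii(1-g)/(1+g)$, and the same conclusions are immediate.

At a node with $m_x<\infty$ we have
\[
T[g]-A_x=-\frac{2\ii(z-x)^{2m_x}}{\gamma_x^2}\left(\frac g{1+g\theta}-Y_x\right),
\]
where formal series are truncated as necessary. If $N_x=2m_x-1$, the interpolation condition is $g/(1+g\theta)=o(|z-x|^{-1})$. This is (1), because $|\theta(x)|=1$ and $g\theta/(1+g\theta)=1-1/(1+g\theta)$.

If $N_x\geq2m_x$, the condition is that $g/(1+g\theta)$ have expansion $Y_x$ to order $N_x-2m_x$. The maps $g\mapsto g/(1+g\theta)$ and $Y\mapsto Y/(1-\theta Y)$ are mutually inverse. They are analytic, jointly with $z$, near the values concerned. So the condition is equivalent to (2).

Finally apply Lemma \ref{borel} to the nodes with $m_x<\infty$. Prescribe the zero series at nodes in case (1). At nodes in case (2) prescribe the series $g_x$ if $|g_x(x)|<1$, and the number $g_x(x)$ otherwise.
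\end{proof}

\noindent{\bf Proof of Theorem \ref{infinite}.} Necessity of (L) and (P) is in Note \ref{necessity}, and (1) is Theorem \ref{parametrize}.

(2) Let $\rho(\ii)=0$, so that $\LL\neq0$. A real affine change of variable takes any point of $\Pi$ to $\ii$. Hence Lemma \ref{limit} shows that $\rho=0$ throughout $\Pi$.

For each $j$ choose a compact interval $I_j$ that contains no zero of $q_j$. Add to the data of the $j$th section a positive multiple of the Taylor data of $\int_{I_j}(t-z)^{-1}dt$, so small that no coefficient changes by more than $1/j$. By (\ref{ida}) the new Pick form is positive definite, so Proposition \ref{hermitian} gives a solution. These solutions are locally bounded, by (\ref{remainder}) at $x_0$. Let $f_*\in\Pick_1$ be a limit point of them.

Then $f_*$ satisfies (\ref{weyl}) for all $\ph\in\LL$, and it satisfies (\ref{remainder}) whenever $1\le m\leq m_x$. Inequality (\ref{weyl}) gives the stated formula for $f_*(z)$. Every solution also satisfies (\ref{weyl}), and so equals $f_*$.

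(3) We may suppose that $\rho(\ii)=0$. By (\ref{remainder}), $f_*$ has the required expansion at each node of infinite order. At a node of order $N_x=2m_x-1$, take $m=m_x$ in (\ref{remainder}), and let $c_x\geq0$ be the mass at $x$ of the measure of $R$. Then, nontangentially,
\[
f_*(z)=A_x(z)-c_x(z-x)^{N_x}+o(|z-x|^{N_x}).
\]
So $f_*$ solves the problem in which each such $a_{x,N_x}$ is lowered by $c_x$. Condition (P) for that problem reads $P(\ph)\geq\sum_xc_x|\ph_x|^2$. If $P$ is minimally positive, all the $c_x$ vanish and $f_*$ is a solution.

Suppose instead that $P(\ph)\geq\ep|\ph_x|^2$ for some $x$ and $\ep>0$. Lower $a_{x,N_x}$ by $\ep$. The new problem satisfies (L) and (P). It has the same $\LL$ and the same $A[\cdot]$, and its Pick form is at most $P$. By (2) it has the same function $f_*$. The preceding paragraph, applied to the new problem, gives $c_x\geq\ep$. So $f_*$ does not solve the original problem, and by (2) there is no solution. \hfill$\Box$

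\section{Two examples}\label{examples}
Both theorems say that a problem is solvable when (L) and (P) hold and the data agree with whatever values the Pick form forces on a solution. This principle fails in each of the two situations that the theorems leave out.

\medskip
{\em A non-isolated node.} Let $d=1$ and $x_k=4^{-k}$ for $k\geq1$. Prescribe $f(x_k)=0$ and $f'(x_k)=2^k$, and prescribe the value $f(0)=\ii$. Condition (L) holds. The admissible functions are the finite sums $\ph=\sum c_k/(z-x_k)$, and
\[
|\ph(\ii)|^2\leq\Big(\sum|c_k|\Big)^2\leq\sum2^k|c_k|^2=P(\ph).
\]
So (P) holds and $\rho(\ii)\geq1$. If $f$ were a solution, the measure of $-1/f\in\Pick_1$ would have mass $2^{-k}$ at $x_k$. Then
\[
\im\left(-\frac1{f(\ii x_k)}\right)\geq\frac{2^{-k}}{2x_k}=2^{k-1}\to\infty ,
\]
whereas $-1/f(\ii x_k)$ should tend to $\ii$. Thus the isolation hypothesis cannot be dropped from Theorem \ref{infinite}(1).

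\medskip
{\em A matrix expansion of infinite order.} Let $d=2$ and $X=\{0,2\}$. Take distinct $h_1,h_2\in\Pick_1$ with the same infinite real expansion at $2$. Any indeterminate Hamburger moment problem gives such a pair, by the substitution $z\mapsto-1/(z-2)$. Put $w(t)=e^{\ii/t}$ and
\[
F_k(z)=\int_{-1}^1\begin{bmatrix}1&w(t)\\ \overline{w(t)}&1\end{bmatrix}\frac{dt}{t-z}+\begin{bmatrix}0&0\\0&h_k(z)\end{bmatrix},\qquad k=1,2 .
\]
Let $A_2$ be the common expansion of $F_1$ and $F_2$ at $2$, with $N_2=\infty$.

Suppose $F\in\Pick_2$, given by (\ref{rep}), has this expansion. Take the image of $(t-2)^{-2}d\mu(t)$ under $t\mapsto1/(t-2)$, and add the mass $b$ at $0$. By (\ref{ida}), the moments of this matrix measure are the same as for $F_1$. For $F_1$ its $(1,1)$ entry has compact support, so that entry is determined by its moments. The off-diagonal entries are absolutely continuous with respect to it, so they too are determined. Hence $F$ has the same first row and column as $F_1$. Positivity of $\mu$ now forces $d\mu_{22}\geq|w|^2dt=dt$ on $[-1,1]$, and so
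\beq\label{obstruction}
\liminf_{y\downarrow0}\im F_{22}(\ii y)\geq\pi .
\eeq

The primitive $\int_0^tw$ is $O(t^2)$. Integration by parts and dominated convergence show that $F_{12}$ and $F_{21}$ have conjugate nontangential limits $c$ and $\bar c$ at $0$. Also $F_{11}\to\ii\pi$. Prescribe
\[
N_0=0,\qquad A_0=\begin{bmatrix}\ii\pi&c\\ \bar c&0\end{bmatrix}.
\]
Condition (L) holds. Condition (P) holds because the node $0$ does not affect the Pick form. The expansion at $2$ determines the first row and column of a solution, and these agree with $A_0$. It does not determine the remaining entry, as $F_1$ and $F_2$ show. Nevertheless, by (\ref{obstruction}), there is no solution.

\section{Boundary interpolation in the Schur class}\label{schur}
The results apply equally to contractive analytic matrix functions $S$ on the unit disc, with expansions prescribed at finitely or countably many points of the circle. This is the setting of \cite{S,B,BES,BD}. Choose unimodular numbers $\tau$ and $\sigma$ such that $\tau$ is not a node and $\sigma$ is not an eigenvalue of any prescribed boundary value.

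If $S$ is a solution, then $\sigma I-S$ is invertible in the disc. For otherwise $S(\la_0)e=\sigma e$ for some $\la_0$ and some $e\ne0$. The maximum principle would then give $Se=\sigma e$ identically, contrary to the choice of $\sigma$. So the formula
\[
F\left(\ii\frac{\tau+\la}{\tau-\la}\right)=\ii\,(\sigma I+S(\la))(\sigma I-S(\la))^{-1}
\]
gives a bijection between these solutions and those of a problem $\partial\Pick_d$. The new data are obtained by substituting the given expansions in the same formula. The orders of the expansions, the isolation of nodes and the rationality of solutions are all preserved. Theorems \ref{main}, \ref{infinite} and \ref{parametrize} therefore give the corresponding criteria and parametrization in the disc.

\begin{thebibliography}{99}
\bibitem{ALY1} J. Agler, Z. A. Lykova and N. J. Young, The boundary Carath\'eodory--Fej\'er interpolation problem, arXiv:1011.1399.
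\bibitem{ALY2} J. Agler, Z. A. Lykova and N. J. Young, Pseudo-Taylor expansions and the Carath\'eodory--Fej\'er problem, arXiv:1101.1251.
\bibitem{AY} J. Agler and N. J. Young, Boundary Nevanlinna--Pick interpolation via reduction and augmentation, {\em Math. Z.} {\bf 268} (2011), 791--817.
\bibitem{Akh} N. I. Akhiezer, {\em The Classical Moment Problem}, Oliver and Boyd, 1965.
\bibitem{BGR} J. A. Ball, I. Gohberg and L. Rodman, {\em Interpolation of Rational Matrix Functions}, Birkh\"auser, 1990.
\bibitem{B} V. Bolotnikov, The boundary analog of the Carath\'eodory--Schur interpolation problem, arXiv:1008.3364.
\bibitem{BD} V. Bolotnikov and H. Dym, {\em On Boundary Interpolation for Matrix Valued Schur Functions}, Mem. Amer. Math. Soc. {\bf 181} (2006), no. 856.
\bibitem{BES} V. Bolotnikov, M. Elin and D. Shoikhet, Boundary asymptotic expansions of analytic self-mappings of the unit disk, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 15} (2016), 399--433.
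\bibitem{BZ} V. Bolotnikov and N. Zobin, Boundary asymptotic expansions of analytic self-maps of the unit disk, {\em Rev. Mat. Iberoam.} {\bf 29} (2013), 357--371.
\bibitem{dB} L. de Branges, {\em Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem{BGHN} A. Bultheel, P. Gonz\'alez-Vera, E. Hendriksen and O. Nj\aa stad, {\em Orthogonal Rational Functions}, Cambridge University Press, 1999.
\bibitem{G1} D. R. Georgijevi\'c, Solvability condition for a boundary value interpolation problem of Loewner type, {\em J. Anal. Math.} {\bf 74} (1998), 213--234.
\bibitem{G2} D. R. Georgijevi\'c, Perturbed interpolation problems, {\em Publ. Inst. Math. (Beograd) (N.S.)} {\bf 63(77)} (1998), 55--65.
\bibitem{Hu} Y.-J. Hu et al., Boundary Nevanlinna--Pick interpolation for Nevanlinna matrix functions and the related Hamburger matrix moment problem, {\em Analysis} (2009), doi:10.1524/anly.2009.1007.
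\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}, 2nd edition, Springer, 1976.
\bibitem{Nev} R. Nevanlinna, Kriterien f\"ur die Randwerte beschr\"ankter Funktionen, {\em Math. Z.} {\bf 13} (1922), 1--9.
\bibitem{S} D. Sarason, Nevanlinna--Pick interpolation with boundary data, {\em Integral Equations Operator Theory} {\bf 30} (1998), 231--250.
\end{thebibliography}
\end{document}
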